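# A Singly Exponential Approximation Scheme for Packing Hypercubes into a Knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $d$-dimensional hypercube knapsack problem, a most profitable subset of $n$ hypercubes must be packed, axis-aligned and without overlap, into a knapsack. Jansen, Khan, Lira and Sreenivas (ICALP'22) obtained a PTAS for every fixed $d$. Buchem, Deuker and Wiese (SoCG'24) reduced the running time to $n(\log n)^{g}$, where $g$ is at least exponential in $1/\varepsilon$.

We give a deterministic $(1-\varepsilon)$-approximation with running time
$$O(n\log n)+2^{(1/\varepsilon)^{d-1/2}\log^{O(1)}(1/\varepsilon)} .$$
It uses no resource augmentation, and the knapsack may be any hypercuboid. Under the Exponential Time Hypothesis (ETH), time $2^{o(1/\varepsilon)}$ times a polynomial is impossible, already for squares in a square. The main tool is a rounding theorem for exact coordinates. It shows that, after a small loss of profit and one global guess, about $1/\sqrt\varepsilon$ bits describe the position of a hypercube.

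## 1 Introduction

Fix $d\ge2$. An instance of $d$-D Hc-Knapsack consists of a knapsack $\prod_{j=1}^d[0,L_j]$ and $n$ items. Each item is a hypercube with a positive rational side length and profit. We look for an axis-aligned, non-overlapping packing of a subset of the items with maximum profit, denoted by OPT. The classical case is $L_1=\dots=L_d=1$, which is strongly NP-hard already for $d=2$ [18].

Harren [11] obtained the ratio $1+2^{-d}+\varepsilon$. For $d=2$, Jansen and Solis-Oba [16] found a PTAS, and Heydrich and Wiese [12] found one with running time $f(\varepsilon)n^{O(1)}$. Jansen, Khan, Lira and Sreenivas [14] proved that a PTAS exists in every fixed dimension. Their algorithm guesses a constant number of boxes, and this number appears in the exponent of $n$.

The fastest scheme we know of is due to Buchem, Deuker and Wiese [3]. It refines the boxes of [14] and runs in time $n(\log n)^{g(\varepsilon,d)}$, where the bound on $g$ is at least exponential in $1/\varepsilon$. Written as $f(\varepsilon)n^{O(1)}$, this gives a function $f$ that is at least doubly exponential. To our knowledge, no singly exponential bound was known even for $d=2$.

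The difficulty is that the knapsack cannot be enlarged. Much of the profit may sit in very thin gaps between large items, so neither sides nor positions can be rounded in the usual way. In [14] these gaps are handled by a recursion of depth about $\varepsilon^{-1}\log(1/\varepsilon)$ and by repeated searches for a negligible range of medium sizes. Both steps make the bound on the number of boxes at least exponential in $1/\varepsilon$.

### 1.1 Our Contributions

Our main result (Theorem 14) is a deterministic $(1-\varepsilon)$-approximation in time
$$O(n\log n)+2^{(1/\varepsilon)^{d-1/2}\log^{O(1)}(1/\varepsilon)}.$$
This improves the bound of [3] in both $n$ and $\varepsilon$. For example, the running time is still $O(n\log n)$ for $\varepsilon=(\log n)^{-1/d}$. Theorem 17 shows that, under ETH, the dependence on $\varepsilon$ is optimal up to the degree of the polynomial in the exponent. We do not determine this degree: our bounds place it between $1$ and $d-1/2$.

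The proof has three parts. Let $K=\Theta(1/\varepsilon)$.

First, we take the $K$ largest items of an optimal packing as *walls*. The walls alone, together with the shift of a grid, determine a set of disjoint cubical *bins* for the remaining items. Each bin is repacked into a small number of *sites*. A site is a hypercube that holds one item or many tiny ones. There is no recursion. Moreover, the medium items of a bin are repacked instead of discarded. They may therefore carry a constant fraction of the remaining volume, and only $O(\log K)$ size ranges have to be examined.

Second, we simplify coordinates. Standard grouping leaves about $K$ different sides. A coordinate is a sum of such sides and takes about $K$ bits to describe. We reduce this to about $\sqrt K$ bits by shrinking roughly a $1/\sqrt K$ fraction of the sites to one of about $\sqrt K$ sides. These sites are chosen by a low-diameter decomposition of the graph of non-overlap constraints, maintained over all scales of slack.

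Third, a dynamic program finds the useful ways to fill a bin. Its separators meet $O(K^{d-1})$ sites, which explains the exponent $K^{d-1}\sqrt K$. A linear program then combines the bins.

### 1.2 Related Work

Approximation schemes for spheres and other fat objects, in part with resource augmentation, are given in [1, 4]. For general rectangles, an efficient PTAS is excluded unless FPT = W[1] [10].

Several of our tools are borrowed.

- The two kinds of sites are simple versions of the $\mathcal N$-Boxes and $\mathcal V$-Boxes of [14]. Filling free grid cells with much smaller items appears in [19].
- Our grouping by rank is a variant of geometric grouping [17].
- Shifted hierarchical grids and dynamic programs over them come from [7, 5]. Shifts with an odd denominator are due to Chan [5].
- Treating a few bins by enumeration and the others by a configuration LP follows the pattern of [13, 4].
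- Ball growing with geometric radii is due to Bartal [2]. Its use under edge deletions, with a halving argument, follows [6, 8].

### 1.3 Overview of the Paper

Section 2 collects the rounding tools. Section 3 contains the structure theorem, the algorithm and the lower bound. The theorem on coordinates is proved in Appendix A.

## 2 Notations and Preliminaries

Hidden constants may depend on $d$, and $\log$ is binary. One step is an arithmetic operation or comparison on numbers whose length is polynomial in the input length and $1/\varepsilon$. Two sets *overlap* if their interiors meet. We assume that $n\ge4$ and that every item fits into the knapsack.

Let $K=\Theta(1/\varepsilon)$ be a sufficiently large power of $4$. A transformation has *small loss* if it loses an $O(1/K)$ fraction of the profit. We compose only a constant number of such transformations. Put
$$\lambda=\log K+\log\log n .$$
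The notation $\tilde O(\cdot)$ hides factors $\lambda^{O(1)}$.

Call a positive integer *round* if it equals $a2^e$ for integers $a\le2K$ and $e\ge0$. There are $O(K\log 2m)$ round numbers up to $m$. For every positive integer $i$, both $[i-\lfloor i/K\rfloor,i]$ and $[i,i+\lfloor i/K\rfloor]$ contain a round number.

**Lemma 1.** In time $O(n\log n)+2^{O(\lambda)}$ and with small loss, we can round profits down and sides up so that there are $M=2^{O(\lambda)}$ types of items. After scaling, the profits are integers that are at most $Kn$.

*Proof.* Scale the largest profit to $Kn$. Round all profits down to integers, discard items of profit zero, and round further down to round numbers. The loss is at most $2\,\mathrm{OPT}/K$.

Sort each profit class by increasing side. Give its $i$-th item the side of the first item with a round index at least $i$, or of the last item if there is none. Before this step, some optimal packing uses a prefix of each class, say of length $m$. For $i\le m-\lfloor m/K\rfloor$, the enlarged item $i$ fits into the place of item $i+\lfloor m/K\rfloor$. Hence the loss is small. There are $O(K^2\log^2(Kn))$ types. ∎

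Throughout, $N=2^{O(\lambda^2)}$ is a power of two that depends only on $d,K,M$. It is fixed in the proof of Lemma 11.

**Lemma 2.** At an additional cost of $O(n\log n)+2^{O(\lambda)}$, we may assume that all sides and all $L_j$ are positive multiples of $N$, and that $4K\max_jL_j\le2^\beta$ for an integer $\beta=2^{O(\lambda)}$.

*Proof.* We use the theorem of Frank and Tardos [9]. Given $w\in\mathbb Q^m$ and a positive integer $B$, it computes, in a number of steps polynomial in $m$ and $\log B$, a vector $\bar w\in\mathbb Z^m$ with $\|\bar w\|_\infty\le2^{4m^3}B^{m(m+2)}$. For every integer vector $b$ with $\|b\|_1<B$, the numbers $w\cdot b$ and $\bar w\cdot b$ have the same sign.

Apply this with $B=n+2$ to the $M$ sides and the $d$ lengths $L_j$, and multiply the result by $N$. A packing for either instance gives one for the other, as follows. In dimension $j$, the new lower coordinate of an item is the largest total new side of a set of items whose old projections are pairwise non-overlapping and lie before its own. Separated pairs stay separated. The items stay in the knapsack because inequalities of the form $\sum s\le L_j$ are preserved. One sweep over the sorted endpoints computes these coordinates. ∎

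From now on all packings have integer coordinates, since rounding every coordinate down keeps a packing valid. Let $\mathcal S$ consist of the item sides, the $L_j$, and $1,2,4,\dots,2^\beta$. Then $|\mathcal S|=2^{O(\lambda)}$.

**Definition 3.** A *site* is a hypercube of side $c\in\mathcal S$ together with a set of items, its *content*. It is of one of two kinds.

- A *slot* holds at most one item, of side at most $c$.
- A *container* holds items of side at most $c/(KM)$ and of total volume at most $c^d$.

A *layout* is a set of non-overlapping sites in the knapsack with disjoint contents.

The content of a site can be moved to any hypercube that is at least as large, which then takes over its kind.

**Lemma 4.** In time $O(n\log n)$ and with small loss, the contents of the sites of a layout can be packed inside these sites. This remains true if containers hold volume up to $(1+1/K)c^d$.

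*Proof.* Harren [11] showed the following (see also [14, Section 2]). Given hypercubes of side at most $\delta$ and a hypercube of side $c$, the Next Fit Decreasing Height algorithm packs them all or leaves free volume at most $d\delta c^{d-1}$.

Sort the content of a container by decreasing profit per volume, and take the longest prefix of volume at most $(1-d/K)c^d$. This prefix can be packed. If it is not the whole content, its volume is at least $(1-(d+1)/K)c^d$, so the loss is small. ∎

**Lemma 5.** Consider sites of sides $s_1\ge\dots\ge s_m$ and a set $\mathcal C$ of hypercubes with sides in $\mathcal S$. Suppose that, for every $i$, at least $i-2\lfloor i/K\rfloor$ members of $\mathcal C$ have side at least $s_i$. Then the contents can be moved to $\mathcal C$ with small loss.

*Proof.* Discard the two least profitable residue classes of indices modulo $K$. A surviving site $i$ has rank at most $i-2\lfloor i/K\rfloor$ among the survivors. Match the survivors to $\mathcal C$ in order of decreasing side. ∎

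**Corollary 6.** Given $m$ sites, there is a set $T$ of $O(K\log2m)$ of their sides, including the smallest one, such that all sides can be rounded down to $T$ with small loss.

*Proof.* Take $T=\{s_i:i\text{ round}\}\cup\{s_m\}$ and apply Lemma 5. ∎

A *shift* is a number $\xi\in\{0,\dots,K\}$. For $\ell\in\{1,2,4,\dots,2^\beta\}$, the *$\ell$-grid* with shift $\xi$ consists of the hyperplanes
$$x_j\equiv\lfloor\xi2^\beta/(K+1)\rfloor\pmod\ell,\qquad j=1,\dots,d .$$
For a fixed shift these grids are nested. Let $\ell(s)$ be the power of two in $[Ks,2Ks)$.

**Lemma 7.** Given hypercubes in the knapsack with integer sides and with profits, we can choose a shift and discard some hypercubes, with small loss, so that each remaining hypercube of side $s$ has distance at least $s$ from the $\ell(s)$-grid.

*Proof.* Since $K+1$ is odd, the numbers $\xi2^\beta/(K+1)$ are equally spaced modulo $\ell(s)$. Their spacing is $\ell(s)/(K+1)\ge s/2$. A shift is bad for a hypercube only if its number lies in one of $d$ intervals of length $3s+1$. So $O(1)$ of the $K+1$ shifts are bad for each hypercube, and averaging finishes the proof. ∎

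## 3 Knapsack

### 3.1 Structure of a Nearly Optimal Solution

We need two notions to state the structure theorem.

**Definition 8.** A set of *walls* consists of at most $K$ non-overlapping hypercubes in the knapsack whose sides are item sides. Let $s_W$ be the smallest of these sides, and let $F$ be the knapsack without the interiors of the walls.

Fix a shift. A cell of the $\ell$-grid with $N\le\ell\le2Ks_W$ is *roomy* if it contains a hypercube of side $\ell/(2K)$ that lies in $F$. The *bins* are the inclusion-maximal roomy cells.

A layout is *binned* if the walls are sites and every other site lies in a bin. If that bin has side $\ell$, the site must have side at least $\ell N^{-1/d}$ and distance at least $\ell/N$ from the boundary of the bin.

Bins do not overlap. In a binned layout, each bin holds at most $N$ sites other than walls.

**Definition 9.** Let $\mathcal S'\supseteq\mathcal S$ be a set of $2^{O(\lambda)}$ integers, and let $c_0$ be a large constant depending on $d$.

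- An integer is *short* over $\mathcal S'$ if it is an integer combination of at most $c_0\sqrt K\lambda^4$ elements of $\mathcal S'$, with coefficients of absolute value at most $c_0N$.
- A *skeleton* over $\mathcal S'$ is a sequence of at most $c_0K\lambda^5$ integers that starts with $0$ and in which each later term differs from some earlier term by a short number.

We can enumerate the short numbers in time $2^{\tilde O(\sqrt K)}$ and the skeletons in time $2^{\tilde O(K^{3/2})}$.

**Theorem 10.** There are walls, a shift and a binned layout of profit $(1-O(1/K))\mathrm{OPT}$ such that, in each dimension, the coordinates of the walls belong to a skeleton over $\mathcal S$.

We first construct a binned layout for given walls. We then state the theorem on coordinates and use it to move the walls.

#### 3.1.1 Repacking the Bins

**Lemma 11.** Suppose we have exactly $K$ walls, each of them a site, and a packing in $F$ of further items of side at most $s_W$. With small loss, this can be turned into a binned layout for the same walls and some shift.

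*Proof.* Apply Lemma 7 to the items in $F$. A remaining item of side $s$ lies in a cell of the $\ell(s)$-grid, and the item itself shows that this cell is roomy. So the item lies in a bin, at distance at least $s$ from its boundary.

Put $\nu=(8K)^{-d-1}$ and $\eta=3^{-d}/8$. Let $\gamma$ be the largest power of two below $c_1\nu/(KM)$, where $c_1>0$ is a small constant depending on $d$. We repack each nonempty bin $Q$ without loss, except that we *evict* some of its items. Scale $Q$ to side $1$. The evicted items will have side at most $\gamma$ and total volume at most $\nu$.

*Choosing a scale.* Let $U_k$ be the volume of the items in $Q$ of side at most $\gamma^k$. Take the first $k\in\{1,5,9,\dots\}$ with
$$U_k\le\nu\quad\text{or}\quad U_{k+4}\ge(1-\eta)U_k .$$
Each rejected value reduces $U_k$ by a factor $1-\eta$, so $k\le k_{\max}=O(\log K)$. We define $N=\gamma^{-d(k_{\max}+3)}$, which is $2^{O(\lambda^2)}$.

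If $U_k\le\nu$, evict the items of side at most $\gamma^k$ and turn each other item into a slot where it stands.

Now suppose $U:=U_k>\nu$, and put $t=\gamma^{k+1}$. Items of side at most $\gamma^3t$ are *tiny*, and items with side in $(\gamma^3t,t/\gamma]$ are *medium*. The medium items have volume at most $\eta U$. Turn each item of side greater than $t$ into a slot where it stands.

We will subdivide $Q$ twice into equal subcubes. A subcube is *clean* if it lies in $F$, overlaps no site created so far, and does not touch the boundary of $Q$. For subcubes of side $h$ we use two estimates.

- Those meeting the boundary of $Q$, of the knapsack or of a wall have total volume $O(Kh)$.
- Those meeting the boundary of a hypercube of side $s\ge h$ have total volume at most $\min\{3^d,O(h/s)\}\,s^d$.

*The remaining medium items.* Take $h=t$. A subcube that overlaps the old position of a tiny item is clean, or it meets the boundary of $Q$, the knapsack, a wall or a slot. Use the factor $3^d$ for medium slots and the factor $O(\gamma)$ for larger ones. The clean subcubes then have volume at least
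$$(1-\eta)U-3^d\eta U-O(K\gamma)\ge U/2 .$$

For each item with side in $(\gamma t,t]$, reserve a hypercube whose side is the next power of two. In decreasing order, these hypercubes fill clean subcubes one after another without gaps. In a corner of each we create a slot with the *true* side of the item, and we release the rest of the reserved space.

Put the items with side in $(\gamma^3t,\gamma t]$ greedily into further clean subcubes, which become containers. All of these except the last are filled to a fraction at least $1-\gamma$. The two steps together use subcubes of volume at most $2^d\eta U+2t^d\le U/2$, so enough clean subcubes exist.

*The tiny items.* The unused volume inside the containers is at most $\gamma+t^d$. Hence the part of $Q\cap F$ not covered by sites has volume at least $U_{k+4}-2\gamma$.

All sites have side at least $\gamma t$. Take $h=\gamma^2t$. By the two estimates, the clean subcubes have volume at least $U_{k+4}-O(K\gamma)$. Use them as containers and fill them greedily with tiny items. The items left over have volume $O(K\gamma)\le\nu$, and we evict them.

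Every site has side at least $\gamma^{k+3}\ge N^{-1/d}$, and at least this distance from the boundary of $Q$.

*The evicted items.* Undo the scaling. Sort the nonempty bins by decreasing side. Discard all items of the bins in the least profitable residue class modulo $K$. An emptied bin of side $\ell$ contains a hypercube of side $\ell/(2K)$ in $F$. Inside it, create a container of side $\ell/(8K)$ at distance at least $\ell/(8K)$ from its boundary.

This container takes the items evicted from the next $K-1$ bins. They have side at most $\gamma\ell\le\ell/(8K^2M)$ and volume at most $K\nu\ell^d\le(\ell/(8K))^d$, as required.

Fewer than $K$ bins precede the first emptied bin. For them, we discard the content of the least profitable wall and use that wall as the container. It is large enough because $s_W\ge\ell/(2K)$ for every bin. Each of these two deletions loses at most a $1/K$ fraction of the profit. ∎

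#### 3.1.2 Short Coordinates

Give each index $i\ge1$ the *mass* $w_i=\min\{1,K/i\}$. Split $1,2,\dots$ greedily into maximal consecutive *groups* of mass at most $\sqrt K$. For $X\ge2$, a range $[i,Xi]$ has mass $O(K\log X)$, so it meets $O(\sqrt K\log X)$ groups.

The next theorem concerns points on a line with integer positions $x$. All positions and constants in it have absolute value at most $2^{\beta-2}$.

**Theorem 12.** Let $\mathcal S'$ be as in Definition 9. Suppose we are given the following.

- $O(K)$ points called *terminals*, including a terminal $o$ with $x_o=0$. They satisfy some constraints $x_v-x_u\ge c$. Each constant $c$ is an element of $\mathcal S'$ times an integer of absolute value at most $2N$.
- Intervals with endpoints $i^-,i^+$ and lengths $s_i=x_{i^+}-x_{i^-}\in\mathcal S$, for $i\in I\subseteq\{1,\dots,n\}$. The lengths are non-increasing in $i$. The intervals are partitioned into *blocks*. Each block has at most $N$ intervals, and its indices differ by a factor of at most $KN$.

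Let $b_i$ be the smallest length in the group of $i$. Then there are integer positions $x'$ with $x'_o=0$ such that:

1. The constraints on the terminals hold.
2. $x_u\le x_v$ implies $x'_u\le x'_v$, unless $u$ and $v$ are endpoints from different blocks.
3. Every interval $i$ has new length at least $b_i$. In each group, the intervals with new length below $s_i$ have total mass less than $1/d$.
4. Some skeleton over $\mathcal S'$ contains the new positions of the terminals. Every new position is a term of this skeleton plus at most $2+\log N$ short numbers.

The proof is in Appendix A.

**Remark 13.** We apply Theorem 12 to the projections of sites of sides $s_1\ge s_2\ge\cdots$, once in each dimension. Put $s'_i=b_i$ if interval $i$ becomes shorter in some dimension, and $s'_i=s_i$ otherwise. Then, for every $i$,
$$|\{k\in I:\ k\le i,\ s'_k<s_i\}|\le\lfloor i/K\rfloor .$$
Indeed, such an index $k$ lies in the group of $i$, was shortened, and has mass at least $w_i$. The total mass of these indices is below $1$, so there are fewer than $\max\{1,i/K\}$ of them.

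#### 3.1.3 Moving the Walls

*Proof of Theorem 10.* If an optimal packing has fewer than $K$ items, make all of them walls. In each dimension, move them down as far as possible while preserving the order of non-overlapping projections. Each lower coordinate is then $0$ or the upper coordinate of another wall, so the coordinates form a skeleton.

Otherwise, take the $K$ largest packed items as walls and apply Lemma 11. Number the nonempty sites other than the walls so that $s_1\ge s_2\ge\cdots$.

*Blocks.* Remove site $i$ if its bin contains a site of index at most $i/(KN)$. At most $N\lfloor i/(KN)\rfloor\le\lfloor i/K\rfloor$ of the first $i$ sites are removed. The remaining sites of each bin form a valid block for Theorem 12.

*Terminals.* In dimension $j$, the terminals are the endpoints of the walls and of $[0,L_j]$. We impose the lengths of the walls and of the knapsack as equalities.

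For an integer $y\ge0$, let $\mathrm{fl}(y)$ keep the leading $1+\log N$ binary digits of $y$ and set the others to zero. Then $y/(1+1/N)\le\mathrm{fl}(y)\le y$. For all terminals with $x_u\le x_v$ we also impose
$$x'_v-x'_u\ge\mathrm{fl}(x_v-x_u).\tag{1}$$
Apply Theorem 12 in each dimension with $\mathcal S'=\mathcal S$, and move the walls to their new positions. They remain non-overlapping and inside the knapsack.

*Placing the sites.* We show that hypercubes of sides $s'_i$, $i\in I$, fit around the moved walls. For each pair of sites, fix a dimension that separates them in the old layout. If they lie in different bins, choose a dimension that separates the bins.

In dimension $j$, write $k\prec i$ if $j$ was chosen for this pair and $k$ comes first. Define the new lower coordinate $y_i$ as the maximum of

- $x'_u$, over all terminals $u$ with $x_u\le x_{i^-}$, and
- $y_k+s'_k$, over all $k\prec i$.

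It suffices to prove $y_i+s'_i\le x'_v$ for every terminal $v$ with $x_v\ge x_{i^+}$. Then the sites remain separated from each other and from the walls, and they remain in the knapsack.

By definition, $y_i+s'_i=x'_u+\sum_{k\in P}s'_k$ for a terminal $u$ and a $\prec$-chain $P$ that lies between $u$ and $v$ in the old layout. If $P$ stays in one bin, properties 2 and 3 give $\sum_Ps'_k\le x'_v-x'_u$.

Otherwise, split $P$ into maximal runs inside single bins. A run in a bin of side $\ell$ has total length at most $\ell$. Consecutive runs, in bins of sides $\ell$ and $\ell'$, are separated by a gap of at least $(\ell+\ell')/N$. Every run is next to such a gap, so
$$x_v-x_u\ge(1+1/N)\sum_{k\in P}s_k .$$
By (1), $x'_v-x'_u\ge\sum_Ps_k$, as required.

By the bound on the removed sites and by Remark 13, at least $i-2\lfloor i/K\rfloor$ of the new hypercubes have side at least $s_i$. Lemma 5 moves the old contents to them with small loss. Lemma 4 turns these contents into a packing of items around the moved walls. All these items have side at most $s_W$. A second application of Lemma 11, which leaves the walls in place, gives the required layout. ∎

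### 3.2 Algorithm

**Theorem 14.** For every fixed $d\ge2$, there is a deterministic algorithm that, given an instance of $d$-D Hc-Knapsack and $\varepsilon\in(0,1/4]$, returns a packing of profit at least $(1-\varepsilon)\mathrm{OPT}$ in time
$$O(n\log n)+2^{(1/\varepsilon)^{d-1/2}\log^{O(1)}(1/\varepsilon)} .$$

In the next two lemmas, the walls and the shift are fixed. The number of bins may be huge, but they have few shapes.

**Lemma 15.** In time $2^{O(\lambda)}$ we can partition the bins into $2^{O(\lambda)}$ *families*. The bins of a family tile a hypercuboid, and the interiors of their intersections with $F$ are translates of each other.

*Proof.* Round every coordinate of the walls and of the knapsack up and down to each grid. For a given $\ell$, cut space along the coordinates obtained from the grids of side at least $\ell$. This produces $O(K\beta)^d$ boxes, each a union of cells of the $\ell$-grid.

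In each dimension, a box is one cell wide or has no wall or knapsack coordinate in the interior of its projection. So all its cells have the same free space up to translation, and either all or none of them are roomy. Each box also lies in a single box for every larger $\ell$. Therefore either all or none of its cells are bins.

To test whether a cell is roomy, it suffices to try the $O(K)^d$ lower corners whose coordinates come from the walls, the knapsack and the cell. ∎

A *pattern* for a bin $Q$ is a multiset of at most $N$ sides from $\mathcal S$, together with a packing of such hypercubes in $Q\cap F$.

**Lemma 16.** Let $Q$ be a bin of side $\ell$. In time $2^{\tilde O(K^{d-1/2})}$ we can compute $2^{\tilde O(K)}$ patterns, each with $\tilde O(K)$ distinct sides, with the following property. The contents of any non-overlapping sites in $Q\cap F$ of side at least $\ell N^{-1/d}$ can be moved to one of these patterns with small loss.

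*Proof.* Consider such a set of sites. We simplify it in three steps, each with small loss.

First, by Corollary 6, its sides come from a set $T$ of size $\tilde O(K)$. They are still at least $\ell N^{-1/d}$. Delete the empty sites.

Second, apply Theorem 12 in each dimension, with all sites in one block. The terminals are $0$ and the coordinates of the walls and of the intersection of $Q$ with the knapsack. Add these coordinates to $\mathcal S$ to obtain $\mathcal S'$, and fix each terminal relative to $o$ by an equality. By properties 2 and 3, hypercubes of sides $s'_i\in T$ at the new lower corners form a packing in $Q\cap F$. Remark 13 and Lemma 5 move the contents to them. By property 4, their $j$-th lower coordinates lie in a set $X_j$ of size $2^{\tilde O(\sqrt K)}$ that is determined by a skeleton.

Third, Lemma 7 gives a new shift for which each remaining site of side $s$ lies inside one cell of the $\ell(s)$-grid. All grids below use this shift.

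The algorithm enumerates $T$, the $d$ skeletons and the new shift. There are $2^{\tilde O(K^{3/2})}$ choices. Call a hypercube *allowed* if it has a side $s\in T$, has its lower corner in $\prod_jX_j$, lies in $Q\cap F$, and lies inside a cell of the $\ell(s)$-grid. There are $2^{\tilde O(\sqrt K)}$ allowed hypercubes. We compute all *count vectors* in $\{0,\dots,N\}^T$ of sets of non-overlapping allowed hypercubes.

A hypercube *crosses* a cell if it overlaps the cell without being contained in it. If an allowed hypercube of side $s$ crosses a cell of side $h$, then $h<\ell(s)<2Ks$. It therefore contains a hypercube of side $h/(2K)$ that meets the boundary of the cell. The points within this distance of the boundary have volume $O(h^d/K)$. So at most $O(K^{d-1})$ non-overlapping allowed hypercubes cross one cell.

Consider the $2^{O(\lambda^2)}$ cells that overlap $Q$ and have side between $\ell/N$ and $2^\beta$. For each such cell $C$ and each set $Y$ of non-overlapping allowed hypercubes crossing $C$, we compute a table entry. It lists the count vectors of all packings of allowed hypercubes inside $C$ that do not overlap $Y$.

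A cell of side $\ell/N$ contains no allowed hypercube, so its entries contain only the zero vector. The same holds for cells that do not overlap $Q$.

For a larger cell $C$, enumerate the sets $Y'$ of non-overlapping allowed hypercubes such that each member crosses a child of $C$, and the members crossing $C$ are exactly $Y$. For each of the $2^d$ children, take a vector from its entry for the members of $Y'$ that cross it. Add these vectors and the count vector of $Y'\setminus Y$. This recurrence is exact, because a hypercube inside $C$ either lies in one child or crosses every child that it overlaps.

No allowed hypercube crosses a cell of side $2^\beta$. So we finish by adding one vector from each of the at most $2^d$ such cells. The running time is
$$\bigl(2^{\tilde O(\sqrt K)}\bigr)^{O(K^{d-1})}\cdot2^{\tilde O(K^{3/2})}=2^{\tilde O(K^{d-1/2})}.$$
Over all choices there are $2^{\tilde O(K)}$ different multisets of sides, and we keep one packing for each. ∎

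*Proof of Theorem 14.* Apply Lemmas 1 and 2. Enumerate the walls allowed by Theorem 10, their kinds, and the shift. This gives $2^{\tilde O(K^{3/2})}$ choices. For each choice, compute the families and the patterns of one bin per family. For the correct choice, some layout of profit $(1-O(1/K))\mathrm{OPT}$ uses one of these patterns in every bin.

Let $P$ be $M+2|\mathcal S|$ plus the number of families, so $P=2^{O(\lambda)}$. A family is *large* if it has at least $KP$ bins, and *small* otherwise.

*Small families.* Together, their bins contain at most $KP^2N$ sites. By Corollary 6 we may round their sides down to a common set $T$ of size $\tilde O(K)$.

Enumerate $T$. Round every pattern down to $T$, omitting sides below $\min T$. Going through these bins one at a time, compute all sums of one count vector per bin, with one packing for each sum. At every stage there are $2^{\tilde O(K)}$ sums. Enumerate the final sum and, for each side, the number of its hypercubes that are slots. Including the walls, this fixes $a_c$ slots and $a'_c$ containers of each side $c$.

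*Large families.* A *configuration* $C$ is a pattern in which $C_c$ hypercubes of side $c$ are slots and the other $C'_c$ are containers. A family $f$ has $2^{\tilde O(K)}$ configurations. Let $\mu_f$ be its number of bins. Let item type $\tau$ have side $s_\tau$, profit $p_\tau$ and multiplicity $n_\tau$.

We use nonnegative variables $x_{fC}$ for large families $f$, $y_{\tau c}$ for $s_\tau\le c$, and $z_{\tau c}$ for $s_\tau\le c/(KM)$. We solve
$$
\begin{aligned}
\max\ &\textstyle\sum_{\tau,c}p_\tau(y_{\tau c}+z_{\tau c})\\
\text{s.t. }&\textstyle\sum_Cx_{fC}\le\mu_f&&\text{for all large }f,\\
&\textstyle\sum_c(y_{\tau c}+z_{\tau c})\le n_\tau&&\text{for all }\tau,\\
&\textstyle\sum_\tau y_{\tau c}\le a_c+\sum_{f,C}C_c\,x_{fC}&&\text{for all }c\in\mathcal S,\\
&\textstyle\sum_\tau(s_\tau/c)^dz_{\tau c}\le a'_c+\sum_{f,C}C'_c\,x_{fC}&&\text{for all }c\in\mathcal S.
\end{aligned}
$$
The encoding length of this program is $2^{\tilde O(K)}$. For the correct guesses, its value is at least $(1-O(1/K))\mathrm{OPT}$. We keep the guesses of largest value, with an optimal basic solution. This solution has at most $P$ nonzero variables.

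*Rounding.* Round each $x_{fC}$ up. For each type, send $m_\tau=\lceil\sum_cz_{\tau c}\rceil\le n_\tau$ items to containers, at most $\lceil z_{\tau c}\rceil$ of them to containers of side $c$. The volume sent to side $c$ grows by at most $M(c/(KM))^d\le c^d/K$. Fill these containers one by one until each reaches volume $c^d$, and let the last one take the rest. No container receives more than $(1+1/K)c^d$.

To restore $\sum_cy_{\tau c}\le n_\tau-m_\tau$, decrease the variables $y_{\tau c}$ by a total of at most $m_\tau-\sum_cz_{\tau c}$. The total profit is still at least the value of the program. The remaining constraints on $y$ form a transportation problem with integer capacities. We replace $y$ by an integral optimum of that problem.

A large family now uses at most $\mu_f+P\le(1+1/K)\mu_f$ bins. Keep the $\mu_f$ most profitable ones and apply Lemma 4. Both steps have small loss. Finally, convert the packing back to the original instance. We create bins and sites only when they receive an item, so the rounding takes time $O(n\log n)+2^{\tilde O(K)}$. For a suitable $K=\Theta(1/\varepsilon)$, the profit is at least $(1-\varepsilon)\mathrm{OPT}$.

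*Running time.* The total is $O(n\log n)+2^{K^{d-1/2}\lambda^{O(1)}}$. If $\log n\le K^d$, then $\lambda=O(\log K)$ and this is the claimed bound. Otherwise,
$$K^{d-1/2}\lambda^{O(1)}\le(\log n)^{1-1/(2d)}(\log\log n)^{O(1)},$$
and the second term is $O(n)$. ∎

### 3.3 Lower Bound

**Theorem 17.** Assume ETH and fix $d\ge2$. No approximation scheme for $d$-D Hc-Knapsack runs in time $2^{o(1/\varepsilon)}$ times a polynomial in the input length. For $d=2$, this holds even if the knapsack is a square.

*Proof.* Under ETH, Subset Sum with $m$ numbers, and hence Partition, cannot be decided in time $2^{o(m)}$ times a polynomial [15].

Take a Partition instance with $m$ numbers of sum $A$, and append $m$ zeros. The resulting numbers $a_1,\dots,a_{2m}$ have a subset of sum $A/2$ if and only if they have one with exactly $m$ elements. Put $B=4(A+1)$ and create items of sides $B+a_i$. All profits are $1$.

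In both constructions below, all items fit if and only if the Partition instance is solvable. There are at most $2m+2$ items, so accuracy $\varepsilon=1/(2m+3)$ decides this.

*A hypercuboid.* Let $L_1=mB+A/2$, $L_2=2(B+A)$, and $L_j=B+A$ for $j\ge3$. A partition gives a packing in two rows.

Conversely, consider the two lines parallel to the first axis with $x_2\in\{L_2/3,2L_2/3\}$ and $x_j=L_j/2$ for $j\ge3$. The interior of every packed item meets one of them. The sides sum to $2L_1$, so the items on each line have total side exactly $L_1$. Since $A<B$, their numbers $a_i$ sum to $A/2$.

*A square.* Let the knapsack have side $L=(m+1)B+A/2$. Add an item of side $B$, with $a_0=0$, and a big item of side $L-B-A$.

Given a partition, put the big item in the lower left corner and item $0$ in the upper right corner. Put the two halves along the top and the right edge. One half contains an item of side $B$. Placing it next to item $0$ keeps the two halves from overlapping.

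Conversely, suppose all items are packed. In each dimension, the two margins beside the big item sum to $B+A<2B$, so at most one of them can hold an item. After reflections, every other item lies within distance $B+A$ of the top or the right edge. Its interior therefore meets the line $x_2=L-B/2$ or the line $x_1=L-B/2$.

Suppose no item contains the crossing point of these lines in its interior. Then each line meets at most $m$ of these items, since $L-B/2<(m+1)B$. But there are $2m+1$ of them. So exactly one item $k$ meets both lines. Adding the sides along both lines gives
$$2L\ge(2m+2)B+A+a_k=2L+a_k .$$
Hence the sides on each line sum to exactly $L$, and their numbers $a_i$ sum to $A/2$. ∎

## 4 Conclusion

In every fixed dimension, hypercube knapsack can be approximated in time $O(n\log n)$ plus a term that is singly exponential in $1/\varepsilon$. Under ETH, an exponential dependence is necessary.

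The best exponent remains open. For squares it lies between $1/\varepsilon$ and $(1/\varepsilon)^{3/2}$, up to logarithmic factors, and we do not know whether it must grow with $d$. For $d\ge3$, our lower bound uses a knapsack with unequal sides, and it would be interesting to prove it for the unit hypercube.

## References

[1] P. Acharya, S. Bhore, A. Gupta, A. Khan, B. Mondal, A. Wiese. Approximation schemes for geometric knapsack for packing spheres and fat objects. ICALP 2024. arXiv:2404.03981.

[2] Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.

[3] M. Buchem, P. Deuker, A. Wiese. Approximating the geometric knapsack problem in near-linear time and dynamically. SoCG 2024. arXiv:2403.00536.

[4] V. G. Chagas, E. Dell'Arriva, F. K. Miyazawa. A framework for efficient approximation schemes on geometric packing problems of $d$-dimensional fat objects. arXiv:2405.00246.

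[5] T. M. Chan. Polynomial-time approximation schemes for packing and piercing fat objects. J. Algorithms 46, 2003.

[6] S. Chechik, T. Zhang. Dynamic low-stretch spanning trees in subpolynomial time. SODA 2020.

[7] T. Erlebach, K. Jansen, E. Seidel. Polynomial-time approximation schemes for geometric intersection graphs. SIAM J. Comput. 34, 2005.

[8] S. Forster, G. Goranci, M. Henzinger. Dynamic maintenance of low-stretch probabilistic tree embeddings with applications. SODA 2021. arXiv:2004.10319.

[9] A. Frank, É. Tardos. An application of simultaneous diophantine approximation in combinatorial optimization. Combinatorica 7, 1987.

[10] F. Grandoni, S. Kratsch, A. Wiese. Parameterized approximation schemes for independent set of rectangles and geometric knapsack. ESA 2019. arXiv:1906.10982.

[11] R. Harren. Approximation algorithms for orthogonal packing problems for hypercubes. Theoret. Comput. Sci. 410, 2009.

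[12] S. Heydrich, A. Wiese. Faster approximation schemes for the two-dimensional knapsack problem. SODA 2017.

[13] K. Jansen. Parameterized approximation scheme for the multiple knapsack problem. SIAM J. Comput. 39, 2009.

[14] K. Jansen, A. Khan, M. Lira, K. V. N. Sreenivas. A PTAS for packing hypercubes into a knapsack. ICALP 2022. arXiv:2202.11902.

[15] K. Jansen, F. Land, K. Land. Bounding the running time of algorithms for scheduling and packing problems. SIAM J. Discrete Math. 30, 2016.

[16] K. Jansen, R. Solis-Oba. A polynomial time approximation scheme for the square packing problem. IPCO 2008.

[17] N. Karmarkar, R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. FOCS 1982.

[18] J. Y.-T. Leung, T. W. Tam, C. S. Wong, G. H. Young, F. Y. L. Chin. Packing squares into a square. J. Parallel Distrib. Comput. 10, 1990.

[19] F. K. Miyazawa, L. L. C. Pedrosa, R. C. S. Schouery, M. Sviridenko, Y. Wakabayashi. Polynomial-time approximation schemes for circle and other packing problems. Algorithmica 76, 2016.

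## A Proof of Theorem 12

We build an undirected multigraph on the terminals and the endpoints. A constraint $x_v-x_u\ge c$ becomes an edge $uv$ with *constant* $c$. Its *slack* is $x_v-x_u-c$, always measured in the original positions. There are two classes of edges.

- The *hard* edges are the terminal constraints, the order constraints of property 2 (with constant $0$), and the constraints $x_{i^+}-x_{i^-}\ge b_i$.
- The *soft* edges are the constraints $x_{i^+}-x_{i^-}\ge s_i$. The soft edge of interval $i$ has slack $0$ and mass $w_i$.

All slacks are integers in $[0,2^\beta)$. The hard edges connect the graph. No edge joins two different blocks, so a connected set without terminals lies in one block and has at most $2N$ vertices.

The *length* of a path is its number of soft edges. Let $B_k(v)$ be the ball of radius $k$ around $v$ in the current graph. Every edge leaving a ball is soft. The mass of a vertex set is the sum of $w_i$ over the vertices $i^-$ in it.

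Let $\Gamma=O(\sqrt K\log n)$ be the number of groups that meet $\{1,\dots,n\}$. Put
$$q=\frac1{16d\sqrt K(2+\log N)},\qquad R=\Bigl\lceil\frac{\ln(32dN\sqrt K)}q\Bigr\rceil,\qquad\theta=\frac1{8d\ln(4\Gamma)} .$$
Then $R=O(\sqrt K\lambda^4)$ and $1/\theta=O(\lambda)$. Randomness is used only to prove existence.

### A.1 Cutting Soft Edges

A vertex $v$ is *carvable* if $B_R(v)$ contains no terminal, has mass at most $\theta$, and contains at most half of the vertices of the component of $v$.

To *carve* at $v$, toss a coin with success probability $q$ for $k=0,1,\dots,R-1$. At the first success, delete the edges leaving $B_k(v)$ and stop. If all tosses fail, delete the edges leaving $B_{R-1}(v)$. Edges deleted in either way are *cut*. The ball becomes a component.

Start with the whole graph. For $t=\beta,\beta-1,\dots,0$, remove all edges of slack at least $2^t$, and then carve until no vertex is carvable. Call the resulting graph $H_t$, and let $H_{-1}$ have no edges. Then $H_{t-1}\subseteq H_t$. The graph $H_\beta$ contains all hard edges and is connected.

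Each carving increases the number of components contained in its block, and this number never decreases. So there are at most $2N$ carvings per block.

**Claim 18.** With positive probability, the cut edges of every group have mass less than $1/d$.

*Proof.* Let $Y_1,Y_2,\dots\in[0,\theta]$ be a finite random sequence whose conditional expectations, given the past, always sum to at most $\mu$. Then
$$\Pr\Bigl[\sum_kY_k\ge2\mu+z\theta\Bigr]\le e^{-z}.\tag{2}$$
Indeed, $e^y\le1+2y$ on $[0,1]$, so $\exp\bigl(\sum_k(Y_k-2\,\mathbb E[Y_k\mid\text{past}])/\theta\bigr)$ is a supermartingale.

Fix a group. Its mass is at most $\sqrt K$.

First consider successful tosses. The edges leaving $B_k(v)$ are *at stake* in toss $k$. They lie inside $B_R(v)$, so their mass is at most $\theta$. An edge is at stake at most once per carving. If it is at stake and survives, it lies inside the carved ball. Its component then has at most $2N$ vertices, and at most half as many as before. Hence each edge is at stake at most $2+\log N$ times in total. So (2) applies to the mass cut from the group by each toss, with
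$$\mu=q\sqrt K(2+\log N)=1/(16d).$$

Next consider carvings in which all tosses fail. A given carving does so with probability $(1-q)^R$, and it then cuts mass at most $\theta$. Each edge is involved in at most $2N$ carvings. So (2) applies again, with one variable per carving, because
$$2N\sqrt K(1-q)^R\le1/(16d).$$

Take $z=\ln(4\Gamma)$ and a union bound over the $2\Gamma$ sums. With probability at least $1/2$, each sum is less than $1/(4d)$. ∎

Fix such an outcome. It remains to find positions that satisfy property 4 and all edges that were not cut.

### A.2 Landmarks

Call a ball $B_R(v)$ of some $H_t$, $t\ge0$, *heavy* if it contains no terminal and has mass greater than $\theta$. Its block contains an index below $KN/\theta$. So all indices of that block are below $n_0=K^2N^2/\theta$.

There are thus at most $2n_0(\beta+1)=2^{O(\lambda^2)}$ heavy balls. The indices below $n_0$ have total mass $O(K\lambda^2)$. Sample $O(K\lambda^5)$ of their vertices $i^-$ independently, with probabilities proportional to mass. Each sample hits a given heavy ball with probability $\Omega(1/(K\lambda^3))$. So with positive probability, all heavy balls are hit.

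Fix such a sample. Its members and the terminals are the *landmarks*.

A *link* in $H_t$ is a simple path of length at most $6R+3$ with no terminal as an inner vertex.

**Claim 19.** Let $C$ be a component of $H_t$, where $t\ge0$.

- If $C$ has no landmark, any two of its vertices are joined by a link.
- Otherwise, every vertex of $C$ is joined to a landmark by a link, and the links between landmarks connect all landmarks of $C$.

*Proof.* Call $v$ *central* if $B_R(v)$ contains more than half of $C$. Two central vertices have distance at most $2R$. No vertex is carvable, so every non-central vertex has a landmark within distance $R$. If $C$ has no landmark, all its vertices are therefore central, which proves the first statement.

Now suppose $C$ has a landmark. If both central and non-central vertices occur, some edge joins the two kinds. In all cases, every vertex has a landmark within distance $3R+1$. Stopping the path at its first landmark gives a link.

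Take a path between two landmarks and replace each inner vertex by a nearest landmark. Consecutive landmarks in the resulting sequence have distance at most $6R+3$. Splitting shortest paths between them at terminals gives links between landmarks. ∎

A link is either one edge between terminals, or all its non-terminal vertices lie in one block. It therefore has at most $2N+1$ edges. A block meets $O(\sqrt K\lambda^2)$ groups, so it has only that many different values $b_i$. This gives the following fact.

> (∗) Any signed sum of the constants along a link is an integer combination of $O(\sqrt K\lambda^4)$ elements of $\mathcal S'$ with coefficients $O(N)$.

### A.3 Rounding the Positions

Put $g_t=\max\{1,2^{t-2}\}\in\mathcal S$. We perform steps $t=0,1,\dots,\beta$. In step $t$, each component of $H_{t-1}$ moves rigidly to the right by an integer between $0$ and $g_t-1$. Nothing moves in steps $0,1,2$, and after step $t$ each vertex has moved by less than $2^{t-1}$ in total.

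*Any such movement preserves the uncut edges.* Take an uncut edge of slack $\sigma$, and let $t\ge0$ be minimal with $\sigma<2^t$. The edge belongs to $H_{t'}$ for all $t'\ge t$, so its ends move together after step $t$. If $\sigma=0$, they never move relative to each other. Otherwise, their relative movement is less than $2^{t-1}\le\sigma$. Together with Claim 18, this gives properties 1–3.

We choose the movements so that the following invariant holds. After step $t$, each component $C$ of $H_t$ has a tree on its vertex set in which the positions of adjacent vertices differ by a short number. The tree edges need not be edges of the graph. In addition:

- If $C$ has no landmark, the tree has a root and depth at most $\log|C|$.
- Otherwise, the landmarks form a subtree, and every vertex is within $2+\log N$ tree edges of it.

This holds for $t=-1$. For $t\ge0$, a component $C$ of $H_t$ is a union of components of $H_{t-1}$, which we call its *parts*. One part stays in place. We attach the others one at a time.

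*Attaching a part.* Take a link in $H_t$ from a vertex $u$ of an already placed part to a vertex $v$ of the new part. Every edge of the link has slack below $2^t$, and both $u$ and $v$ have moved by less than $2^{t-1}$. So the current difference of their positions equals
$$(\text{a signed sum of the constants along the link})+\rho,\qquad|\rho|\le(2N+2)2^t .$$
Move the part of $v$ to the right by less than $g_t$, so that $\rho$ becomes a multiple of $g_t$. The coefficient of $g_t$ is then $O(N)$. By (∗), the new difference is short. Add $uv$ to the tree.

*If $C$ has no landmark,* keep a largest part in place and retain its root. Attach the root of every other part to that root, using Claim 19. These parts have at most $|C|/2$ vertices, so the depth is at most $\log|C|$.

*If $C$ has landmarks,* first treat the parts that contain landmarks. By Claim 19, they can be ordered so that each one after the first has a link from one of its landmarks to a landmark of an earlier part. Attach them along these links. Then attach the root of each remaining part to a landmark. Such a part has at most $2N$ vertices, so they all end up within $2+\log N$ tree edges of a landmark.

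This maintains the invariant. Since $H_\beta$ is connected, we end with a single tree. Translate all positions so that $x'_o=0$, and list the landmarks in the order of a search of their subtree from $o$. Their positions form a skeleton that contains the positions of all terminals. Every other position is a term of this skeleton plus at most $2+\log N$ short numbers. This is property 4. ∎
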